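# Perpetual Strategies for Probabilistic Rewriting: From Innermost to Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In orthogonal term rewriting and in the λ-calculus, one computable strategy diverges whenever any strategy does. We show that this fails for almost-sure termination (AST). We construct a finite orthogonal probabilistic term rewrite system, and closed probabilistic λ-terms, that are not AST but terminate almost surely under every computable strategy, even a randomized one. In both settings, the oracles that compute a perpetual strategy are exactly those that compute a completion of Peano arithmetic. We also identify the cause. For non-overlapping systems, innermost rewriting remains the worst case if all copied or compared terms are deterministic or have a unique, almost surely reached result. This unifies a theorem of Gramlich with the AST criteria of Kassing, Frohn, and Giesl. In contrast, copying one term with two possible results can already defeat all computable strategies.

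## 1 Introduction

A rewrite system terminates if every evaluation order leads to a normal form. Proving this is much easier if one only has to inspect a single *perpetual* strategy, i.e., one that diverges on every term that can diverge at all. For the formalisms underlying functional programming, such strategies are known and easy to compute. Innermost rewriting is perpetual for orthogonal term rewrite systems (TRSs) [23] and even for all non-overlapping ones [12]. The λ-calculus has a computable perpetual strategy [3,4], and so do orthogonal higher-order systems [20].

For *probabilistic* TRSs (PTRSs) [1,5], the corresponding property is *almost-sure termination* (AST): a normal form is reached with probability 1. Kassing, Frohn, and Giesl [15] proved that innermost AST implies AST under all strategies if the PTRS is non-overlapping and *linear*. For basic start terms, they relaxed right-linearity to spareness [11], which only allows normal forms to be copied. They also proposed simultaneous rewriting to remove left-linearity, but the journal version [17] reports a counterexample to that part.

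Their examples show that innermost rewriting is not perpetual for non-linear rules. However, simple strategies do diverge on these examples. This leaves open whether innermost rewriting is just the wrong strategy. Is there another one that is perpetual for all orthogonal PTRSs, or for the probabilistic λ-calculus? We answer this question and determine what goes wrong.

- **No computable strategy suffices.** There is a finite orthogonal PTRS that diverges with probability arbitrarily close to 1, although every computable strategy terminates almost surely from every term (Thm. 9). It has one fair coin and one non-linear rule, $\mathsf d(x)\to\mathsf c(x,x)$. The same happens for a right-linear system with one non-left-linear rule, and for closed probabilistic λ-terms (Thm. 10).
- **The exact degree of unsolvability.** In all three cases, an oracle computes a perpetual strategy iff it computes a completion of Peano arithmetic (Thm. 11).
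- **Where innermost rewriting suffices.** In non-overlapping PTRSs, deterministic terms and Las Vegas terms may be copied and compared freely (Thm. 13, Cor. 15). This contains Gramlich's theorem for non-overlapping TRSs and the AST criteria of [15] for linear systems, for orthogonal spare systems, and for leftmost-innermost rewriting. Uniqueness of the result cannot be dropped for any term in the sense of Thm. 19.

Faggian [9] develops local sufficient conditions for a probabilistic strategy to be perpetual. It is well known that copying a choice destroys confluence [7,8]. Our basic gadget is the standard example of this effect, see [9]. The calculi of [10,19] avoid the effect by restricting reduction, and Kenyon-Roberts and Ong [19] use this to transfer AST between strategies. For full rewriting of PTRSs, there are sufficient techniques to prove AST [16] and to disprove it [18].

Our negative results do not follow from the undecidability of AST [14], since ordinary termination is undecidable as well. With *explicit* non-determinism, it is a classical observation that all infinite runs may be uncomputable. See [21] for the power of explicit non-determinism in probabilistic termination. Our systems have no overlapping rules and no non-deterministic choice operator: the adversary only picks the next redex. The tools we need from computability theory are due to Jockusch and Soare [13].

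Sect. 2 and 3 fix the classical and the probabilistic notions. Sect. 4 contains the results on computable strategies, and Sect. 5 those on innermost rewriting. Complete proofs are in App. A.

## 2 Preliminaries

We use the standard notions of term rewriting [2]. Systems may be infinite, and "finite" also means that the signature is finite. A system is *non-overlapping* if no left-hand side unifies with a non-variable subterm of a renamed left-hand side, except for a rule with itself at the root. Then each redex matches only one rule, and we have:

> **(NO)** If $p$ is a proper subterm of a left-hand side and $\theta$ maps its variables to normal forms, then $p\theta$ is a normal form.

A system is *orthogonal* if it is also left-linear. A step is *innermost* if all proper subterms of its redex are normal forms. *Leftmost-innermost* rewriting always contracts the leftmost such redex. Symbols that are not the root of a left-hand side are *constructors*. A term is *basic* if its root is its only function symbol that is not a constructor.

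The following two theorems are the classical background. Our proofs do not depend on them.

**Theorem 1 (From Innermost to Full Termination [12,23]).** *In a non-overlapping TRS, if the leftmost-innermost derivation from $t$ is finite, then all derivations from $t$ are finite.*

**Theorem 2 (Perpetuality in the λ-Calculus [4], [3, §13.4]).** *There is a computable strategy that yields an infinite β-derivation from every λ-term that has one.*

Let $\varphi_0,\varphi_1,\ldots$ be a standard enumeration of the partial computable functions. A function $g:\mathbb N\to\{0,1\}$ is *diagonally non-computable* (DNC) if $g(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. Such functions exist, and none of them is computable. An oracle has *PA degree* if it computes a DNC function. Equivalently, it computes a complete consistent extension of Peano arithmetic, see [24]. Random bits do not help in computing such functions.

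**Lemma 3 (Majority Vote, cf. [13]).** *If a machine with oracle $X$ and a sequence of fair random bits computes a DNC function with positive probability, then $X$ has PA degree.*

## 3 Probabilistic Rewriting

A PTRS is a set of rules $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$, where $\ell$ is not a variable, all variables of the $r_j$ occur in $\ell$, and the $p_j>0$ sum to 1. Applying the rule replaces a subterm $\ell\sigma$ by $r_j\sigma$ with probability $p_j$. We call $j$ the *outcome* of the step. The rule is *probabilistic* if $k>1$, and we write $\ell\to r$ for $\ell\to\{1:r\}$. A variable is *non-linear* in a rule if it occurs more than once in $\ell$ (it is *compared*) or in some $r_j$ (it is *copied*). A PTRS without non-linear variables is *linear*.

The *probabilistic λ-calculus* $\Lambda_\oplus$ has the terms $M::=x\mid\lambda x.M\mid MM\mid M\oplus M$. Its rules are β-reduction and $M\oplus N\to\{\frac12:M,\frac12:N\}$, both applicable in every context.

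**Definition 4 (Strategy, AST).** A *move* for a term is a position together with a rule that applies there. A *derivation* is a sequence of steps, recording their moves and outcomes. A *strategy* assigns a move to every finite derivation that ends in a reducible term. Together with a start term, it defines a random derivation, called its *run*. The run *terminates* if it is finite and *diverges* otherwise.

A term is *fAST* (*iAST*) if every strategy (every innermost strategy) terminates from it with probability 1. A PTRS has one of these properties if all its terms do.

The runs of a strategy form a fully evaluated rewrite sequence tree. So for PTRSs, these notions agree with those of [15], see the appendix of that paper. For a non-overlapping PTRS, let $\mathrm{li}_n(t)$ be the probability that leftmost-innermost rewriting terminates from $t$ within $n$ steps. Let $\mathrm{li}_n(t)=0$ for $n<0$, and let $\mathrm{li}(t)=\sup_n\mathrm{li}_n(t)$.

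**Definition 5 (Computable and Perpetual Strategies).** An *$X$-computable strategy* is an oracle machine that computes a strategy from $X$ and $R$ for almost every bit sequence $R$. Its run is obtained by drawing $R$ uniformly at random, independently of all outcomes. If $X$ is computable, we call the strategy *computable*. A strategy is *perpetual* if it diverges with positive probability from every term that is not fAST.

Thus, computable strategies may use the whole history, their own random bits, and unlimited time. Our notion of perpetuality is weak, as we do not ask for the maximal probability of divergence. Both choices strengthen the negative results.

**Counterexample 6 (Innermost Rewriting Is Not Perpetual [15]).** The orthogonal PTRS with the rules $\mathsf g\to\{\frac34:\mathsf d(\mathsf g),\frac14:\bot\}$ and $\mathsf d(x)\to\mathsf c(x,x)$ is iAST. It is not fAST, since applying the $\mathsf d$-rule as early as possible yields a supercritical branching process. This diverging strategy is computable.

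## 4 Relating AST and Computable Strategies

We first turn evaluation order into a noisy form of choice (Sect. 4.1). Then we use it to defeat all computable strategies for PTRSs (Sect. 4.2) and for $\Lambda_\oplus$ (Sect. 4.3). Sect. 4.4 gives the matching upper bound.

### 4.1 From Evaluation Order to Choice

**Example 7 (Probes).** Consider the rules
$$\mathsf{coin}\to\{\tfrac12:\mathsf a,\tfrac12:\mathsf b\},\qquad \mathsf c(\mathsf a,\mathsf b)\to\mathsf{diff},\qquad \mathsf c(\mathsf b,\mathsf a)\to\mathsf{diff}.$$
We extend them in two ways and choose a term $G$ for each.

| Variant | Additional rules | $G$ |
|---|---|---|
| copying | $\mathsf d(x)\to\mathsf c(x,x)$, $\ \mathsf c(\mathsf a,\mathsf a)\to\mathsf{same}$, $\ \mathsf c(\mathsf b,\mathsf b)\to\mathsf{same}$ | $\mathsf d(\mathsf{coin})$ |
| comparing | $\mathsf c(x,x)\to\mathsf{same}$ | $\mathsf c(\mathsf{coin},\mathsf{coin})$ |

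In both variants, $G$ can be evaluated in two modes. In the *linked* mode, we toss the coin before copying it, or compare the coins before tossing them. The result is always $\mathsf{same}$. In the *free* mode, we toss two independent coins, and the result is $\mathsf{diff}$ with probability $\frac12$.

By evaluating $G$ many times, a strategy can transmit a bit with a small probability of error. We will ask it to transmit a DNC function.

A *probe machine* has counters $x_1,\ldots,x_k$ and finitely many states. Each state carries one of the following instructions.

- $\mathit{inc}_i(q_1)$: increment $x_i$ and go to $q_1$.
- $\mathit{dec}_i(q_1,q_2)$: if $x_i=0$, go to $q_1$; otherwise decrement $x_i$ and go to $q_2$.
- $\mathit{probe}(q_1,q_2)$: go to $q_1$ (answer $\mathsf{same}$) or to $q_2$ (answer $\mathsf{diff}$).
- $\mathit{halt}$.

In a *computation*, the answers are arbitrary.

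A binary word $w_0\ldots w_{n-1}$ is *admissible* if there is no $e<n$ such that $\varphi_e(e)$ halts within $n$ steps with output $w_e$. This property is primitive recursive. We identify words with numbers by a primitive recursive bijection that maps the empty word to 0. Our machine $\mathcal M$ keeps a word $w$ in one counter and repeats the following *round*, which begins in a dedicated state $q_0$.

1. Clear all other counters.
2. Perform $|w|+2$ probes. Append 0 to $w$ if all answers are $\mathsf{same}$, and append 1 otherwise.
3. Halt if $w$ is not admissible.

We implement a round with bounded loops only (see App. A.1), so that it also ends if it is entered in the middle with arbitrary counter values.

**Lemma 8 (Computations of $\mathcal M$).**

*(a) In every infinite computation of $\mathcal M$, from any configuration, the words held at the visits of $q_0$ are longer and longer prefixes of one DNC function.*

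*(b) Suppose that each probe can be run in a linked mode that answers $\mathsf{same}$, or in a free mode that answers $\mathsf{diff}$ with probability at least $\delta>0$, regardless of the past. Start in $q_0$ with the first $n$ bits of a DNC function. Then the modes can be chosen such that $\mathcal M$ runs forever with probability at least*
$$\prod_{i\ge n}\bigl(1-(1-\delta)^{i+2}\bigr)>0.$$
*For $\delta=\frac12$, this is at least $1-2^{-n-1}$.*

### 4.2 From Choice to PTRSs

We represent numbers by $\mathsf 0$ and $\mathsf s$. Each state $q$ of $\mathcal M$ becomes a symbol of arity $k$ with the following *machine rules*. Halting states have no rules.

| Instruction of $q$ | Rules |
|---|---|
| $\mathit{inc}_i(q_1)$ | $q(\vec x)\to q_1(x_1,\ldots,\mathsf s(x_i),\ldots,x_k)$ |
| $\mathit{dec}_i(q_1,q_2)$ | $q(x_1,\ldots,\mathsf 0,\ldots,x_k)\to q_1(x_1,\ldots,\mathsf 0,\ldots,x_k)$, $\ q(x_1,\ldots,\mathsf s(x_i),\ldots,x_k)\to q_2(\vec x)$ |
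| $\mathit{probe}(q_1,q_2)$ | $q(\vec x)\to\hat q(G,\vec x)$, $\ \hat q(\mathsf{same},\vec x)\to q_1(\vec x)$, $\ \hat q(\mathsf{diff},\vec x)\to q_2(\vec x)$ |

Adding the two variants of Ex. 7 yields the finite non-overlapping PTRSs $\mathcal S_{\mathrm{copy}}$ and $\mathcal S_{\mathrm{comp}}$. The first is orthogonal and the second is right-linear. Each has one probabilistic rule and one rule with a non-linear variable.

**Theorem 9 (Computable Strategies Do Not Suffice for PTRSs).** *Both $\mathcal S_{\mathrm{copy}}$ and $\mathcal S_{\mathrm{comp}}$ have the following properties.*

*(a) For every $\varepsilon>0$, some strategy diverges from some basic term with probability at least $1-\varepsilon$.*

*(b) If $X$ does not have PA degree, then every $X$-computable strategy terminates almost surely from every term. In particular, this holds for all computable strategies.*

*Moreover, every innermost derivation of $\mathcal S_{\mathrm{copy}}$ is finite.*

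*Proof Sketch.* Part (a) follows from Lemma 8(b). For (b), the start term may contain many nested machines and ill-formed counters. We show that machines are copied only finitely often. So in an infinite derivation, one machine runs forever, and a DNC function can be read off from it. Then Lemma 3 applies. ∎

### 4.3 From PTRSs to the λ-Calculus

In $\Lambda_\oplus$, a strategy has additional freedom. It can reduce in branches that are never taken, and it can toss a coin inside a function body, which fixes that coin for all later calls. Nevertheless, Thm. 2 fails in the same way as Thm. 1.

**Theorem 10 (Computable Strategies Do Not Suffice for $\Lambda_\oplus$).** *For every $\varepsilon>0$ there is a closed term $M$ of $\Lambda_\oplus$ with the following properties.*

*(a) Some strategy diverges from $M$ with probability at least $1-\varepsilon$.*

*(b) If $X$ does not have PA degree, then every $X$-computable strategy terminates almost surely from $M$.*

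*Proof Sketch.* We encode $\mathcal M$ such that every reduct has at most one β-redex, even counting those below abstractions. Then a strategy only decides when coins are tossed. This may change the answers of probes, but Lemma 8(a) holds for all answers. ∎

### 4.4 From PA Degrees to Perpetual Strategies

The lower bounds are exact.

**Theorem 11 (The Degrees of Perpetual Strategies).** *Let $\mathcal S$ be $\mathcal S_{\mathrm{copy}}$, $\mathcal S_{\mathrm{comp}}$, or $\Lambda_\oplus$. Then*
$$\mathcal S\text{ has an }X\text{-computable perpetual strategy}\iff X\text{ has PA degree}.$$
*The direction "$\Longleftarrow$" holds for all finite PTRSs with rational probabilities.*

One cannot replace almost-sure termination by finite expected runtime in Thm. 9(b) and 10(b). To see this, let some strategy diverge from $t$ with probability at least $c>0$, where $c$ is rational. A computable strategy can draw $m\ge1$ with probability $2^{-m}$ and search for a finite plan that makes at least $2^m$ steps with probability at least $c$. Its expected runtime is infinite.

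## 5 Recovering the Innermost Strategy

Both probes apply a non-linear rule to a term whose result is still uncertain. We show that non-linearity is harmless otherwise (Sect. 5.1) and that this boundary is sharp (Sect. 5.2). Sect. 5.3 shows what remains of Thm. 1 for arbitrary orthogonal PTRSs.

### 5.1 Weakening Linearity to Safety

**Definition 12 (Las Vegas Terms, Safety).** Let $\mathcal S$ be a non-overlapping PTRS. A term is *Las Vegas* if it is fAST and has exactly one normal form. A term $s$ is *harmless* if it is Las Vegas or $\mathrm{li}(s)=0$. A step with redex $\ell\sigma$ is *safe* if $x\sigma$ is harmless for every non-linear variable $x$ of its rule.

**Theorem 13 (Innermost Rewriting Is the Worst Safe Strategy).** *Let $\mathcal S$ be non-overlapping. If a strategy only makes safe steps from $t$, then it terminates from $t$ with probability at least $\mathrm{li}(t)$.*

*Proof Sketch.* Let $\Phi(t)$ result from normalizing the maximal Las Vegas subterms of $t$. A safe step outside these subterms corresponds to a step from $\Phi(t)$ that copies and compares only normal forms. By a coupling, it shortens the remaining innermost evaluation. Steps inside Las Vegas subterms do not lengthen that evaluation, and almost surely they cannot go on forever. ∎

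A term is *coin-free* if no probabilistic rule applies to any of its reducts. Such terms do not have to be proved terminating before they may be copied.

**Lemma 14 (Coin-Free Terms).** *In a non-overlapping PTRS, every coin-free term is harmless.*

**Corollary 15 (From iAST to fAST).** *Let $\mathcal S$ be non-overlapping. Suppose that in all derivations from $t$, non-linear variables are only instantiated by coin-free or Las Vegas terms. Then*
$$t\text{ is fAST}\iff t\text{ is iAST}\iff\mathrm{li}(t)=1.$$

Without probabilistic rules, this is Thm. 1. For linear systems and for orthogonal spare systems, it yields the AST criteria of [15]. Since innermost steps are always safe, Thm. 13 also yields their equivalence of leftmost-innermost and innermost AST. Our proof combines the coupling with the normalizing projection and the minimal derivations that are used in proofs of Gramlich's theorem [12].

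The hypothesis of Cor. 15 has a decidable sufficient condition. The *random symbols* form the least set that contains the root of $\ell$ whenever a rule $\ell\to\mu$ is probabilistic or has a random symbol in $\mu$.

**Definition 16 (Pure Arguments).** Let $P$ be a set of pairs $(f,i)$. For $(f,i)\in P$, the $i$-th argument of any occurrence of $f$ is called *pure*. A variable of a rule is *pure* if it occurs inside a pure argument of the left-hand side. The set $P$ is *valid* if in every rule, all non-linear variables are pure, and the pure arguments in the right-hand sides contain only pure variables and no random symbols.

**Corollary 17 (Syntactic Criterion).** *If a non-overlapping PTRS has a valid set $P$, then it is fAST on basic terms iff it is iAST on basic terms.*

**Example 18.** Consider the rules
$$\begin{aligned}
\mathsf{walk}(\mathsf s(x),y)&\to\{\tfrac12:\mathsf{walk}(x,\mathsf{plus}(y,y)),\ \tfrac12:\mathsf{walk}(\mathsf s(\mathsf s(x)),y)\}\\
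\mathsf{walk}(\mathsf 0,y)&\to\mathsf{eq}(y,\mathsf 0)\qquad\quad\mathsf{eq}(y,y)\to\mathsf{true}\\
\mathsf{plus}(\mathsf 0,y)&\to y\qquad\quad\mathsf{plus}(\mathsf s(x),y)\to\mathsf s(\mathsf{plus}(x,y)).
\end{aligned}$$
This PTRS is not left-linear. It is not spare either, as the first rule can copy $\mathsf{plus}$-redexes. But $\mathsf{walk}$ is the only random symbol, and $P=\{(\mathsf{walk},2),(\mathsf{eq},1)\}$ is valid. Innermost evaluation performs a symmetric random walk with terminating arithmetic between its steps. Hence, the PTRS is fAST on basic terms.

### 5.2 Which Terms May Be Copied

Nothing in Thm. 9 is specific to the term $\mathsf{coin}$. Let $\mathcal S$ be a finite, linear, non-overlapping PTRS with rational probabilities. Let $u$ be a ground fAST term whose normal forms consist of constructors.

A *client* of $u$ is a pair $(\mathcal S',t)$ with two properties. First, $\mathcal S'$ is a finite non-overlapping extension of $\mathcal S$ by rules with fresh root symbols. Second, in all $\mathcal S'$-derivations from $t$, non-linear variables are only instantiated by reducts of $u$.

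**Theorem 19 (Dichotomy).**

*(a) If $u$ has only one normal form, then for every client $(\mathcal S',t)$, the term $t$ is fAST iff $\mathrm{li}(t)=1$.*

*(b) Otherwise, there is a client $(\mathcal S',t)$ such that $t$ is not fAST, but every computable strategy terminates almost surely from $t$.*

### 5.3 From Almost-Sure to Possible Termination

For orthogonal systems, Thm. 1 does have a probabilistic version without any restriction on copying. It concerns positive probability instead of probability 1.

**Theorem 20 (Termination with Positive Probability).** *If $\mathcal S$ is orthogonal and $\mathrm{li}(t)>0$, then every strategy terminates from $t$ with positive probability.*

So for $\mathcal S_{\mathrm{copy}}$, the bound $1-\varepsilon$ in Thm. 9(a) cannot be improved to 1.

## 6 Conclusion

For orthogonal PTRSs and for the probabilistic λ-calculus, AST under all evaluation orders cannot be reduced to AST under one computable strategy, nor to AST under all computable strategies together. Perpetual strategies exist, but in the worst case they are exactly as hard to compute as completions of Peano arithmetic. So a general method for full AST has to reason about all strategies, as the dependency pairs of [16] do. Likewise, a method that refutes AST by constructing a computable strategy misses some orthogonal systems.

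The obstacle is the copying or comparison of unresolved randomness. Without it, non-overlapping systems can be analyzed by innermost rewriting, as in the classical case. Our counterexamples use unbounded counters, and we do not know whether similar ones exist for first-order programs over finite data types.

## A Proofs

### A.1 Proofs for Sect. 2 and 4

**Proof of Lemma 3.** Let $A$ be the set of bit sequences for which the machine computes a DNC function. By the Lebesgue density theorem, there is a finite word $y$ such that $A$ has probability greater than $\frac34$ conditioned on the prefix $y$.

Given $e$, use $X$ to enumerate the halting computations on input $e$ whose random bits extend $y$. Stop when some output $b\in\{0,1\}$ has been seen with conditional probability greater than $\frac14$. This eventually happens, since the two outputs together have conditional probability greater than $\frac34$. The set of sequences with output $b$ then meets $A$. Hence $b\ne\varphi_e(e)$ if $\varphi_e(e)$ is defined, and $e\mapsto b$ is an $X$-computable DNC function. ∎

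**Proof of Lemma 8.** We first specify the implementation of a round. Its atomic commands are increments, $\mathit{halt}$, and "probe, and increment $z$ if the answer is $\mathsf{diff}$". They are combined by sequencing and by loops
$$\textbf{while }x>0\textbf{ do }(\text{decrement }x;\ B),$$
where $B$ may be empty and does not contain $x$.

These loops can clear a counter and, with an auxiliary counter, copy one. They can therefore express all LOOP programs, which compute all primitive recursive functions [22]. So a round can be written in this form. The state $q_0$ is an initial dummy increment of a scratch counter.

By structural induction, such a program halts or is left after finitely many steps, for every entry instruction, all counter values, and all answers. Indeed, in a loop every pass through $B$ is finite, and $x$ decreases between passes.

(a) By the above, an infinite computation visits $q_0$ infinitely often. Between two visits, one bit is appended to $w$, and the new word is admissible. Let $g$ be the limit of these words. If $\varphi_e(e)$ halted within $m$ steps with output $g(e)$, no prefix of $g$ longer than $\max(e,m)$ would be admissible. So $g$ is DNC.

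(b) Let $g$ be the given DNC function. All its prefixes are admissible. In the round with $|w|=i$, use the linked mode if $g(i)=0$ and the free mode if $g(i)=1$. The round appends $g(i)$ unless $i+2$ free probes all answer $\mathsf{same}$. This has conditional probability at most $(1-\delta)^{i+2}$, which gives the product. The product is positive since $\sum_i(1-\delta)^{i+2}<\infty$. For $\delta=\frac12$, it is at least $1-\sum_{i\ge n}2^{-i-2}=1-2^{-n-1}$. ∎

**Proof of Thm. 9.** For (a), choose $n$ with $2^{-n-1}\le\varepsilon$. Start with the term $q_0(\ldots)$ whose numerals encode the configuration of Lemma 8(b), and evaluate each $G$ in the required mode.

For (b), we analyze an arbitrary infinite derivation from an arbitrary term. We call the symbols $q$ and $\hat q$ *state symbols*.

*1. State symbols are copied only finitely often.* Only the $\mathsf d$-rule copies. Call a step with redex $\mathsf d(s)$ *foreign* if $s\notin\{\mathsf{coin},\mathsf a,\mathsf b\}$. Define a weight by $[x]=0$, by $[f(s_1,\ldots,s_m)]=\sum_i[s_i]$ for $f\neq\mathsf d$, and by
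$$[\mathsf d(s)]=\begin{cases}0&\text{if }s\in\{\mathsf{coin},\mathsf a,\mathsf b\},\\2[s]+1&\text{otherwise.}\end{cases}$$
No root step increases the weight, where we use $[G]=0$ for the machine rules. A foreign root step decreases it.

Weak and strict decreases are preserved by contexts. This is clear for symbols other than $\mathsf d$. So let $s\to s'$ be a step below $\mathsf d$. If $s=\mathsf{coin}$, then $s$, $s'$, $\mathsf d(s)$, and $\mathsf d(s')$ all have weight 0. Otherwise $[\mathsf d(s)]=2[s]+1$ and $[\mathsf d(s')]\le2[s']+1$. Hence, there are only finitely many foreign steps.

*2. One machine runs forever.* After the last foreign step, the number of occurrences of state symbols cannot grow. So from some time $N$ on, no step copies or deletes such an occurrence. A machine rule replaces one state symbol by another and keeps the order of the counter arguments. No left-hand side has a state symbol below its root. Thus, from time $N$ on, we can track the $i$-th state symbol from the left for each $i$.

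The rules of Ex. 7 terminate on their own. To see this, interpret $\mathsf d(x)$ as $2x+2$, $\mathsf c(x,y)$ as $x+y+1$, $\mathsf{coin}$ as 1, and every other symbol as the sum of its arguments. So there are infinitely many machine steps. Hence, for some $i$, infinitely many of them take place at the $i$-th state symbol.

*3. This machine spells out a DNC function.* Let the tracked subterm be $q(s_1,\ldots,s_k)$ or $\hat q(s,s_1,\ldots,s_k)$. We read it as the configuration with state $q$ whose $j$-th counter is the number of leading symbols $\mathsf s$ in $s_j$.

Steps inside the arguments do not change these numbers, since $\mathsf s$ is a constructor and no right-hand side is a variable or has the root $\mathsf s$. A step at the tracked symbol either changes $q$ to $\hat q$ or performs one instruction of $\mathcal M$. So we obtain an infinite computation of $\mathcal M$. By Lemma 8(a), it yields a DNC function. Given $N$ and $i$, this function is computable from the derivation: on input $e$, wait until the tracked symbol is $q_0$ and $|w|>e$, and output $w_e$.

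Now let an $X$-computable strategy diverge from some term with positive probability. Its run can be simulated with the oracle $X$ and fair random bits. There are only countably many pairs $(N,i)$. So for one fixed pair, the above procedure computes a DNC function with positive probability. By Lemma 3, $X$ has PA degree.

Finally, consider an infinite innermost derivation of $\mathcal S_{\mathrm{copy}}$. In every probe that the tracked machine starts after time $N$, the coin is tossed before it is copied, so the answer is $\mathsf{same}$. Thus, the resulting DNC function is eventually 0 and hence computable, a contradiction. ∎

**Proof of Thm. 10.** We use Scott numerals and continuations, as in the encodings of [6]. An extra argument also blocks all β-reductions below abstractions.

*1. Terms with at most one β-redex.* Let $I=\lambda z.z$, and for a fresh variable $v$ let
$$\langle\vec x\mid V_0,\ldots,V_m\rangle=\lambda\vec x\,v.\;v\,V_0\cdots V_m\,I,\qquad[V_0,\ldots,V_m]=V_0\,V_1\cdots V_m\,I.$$
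Here $\vec x$ may be empty. For closed terms $\vec W$, one for each variable in $\vec x$, head β-steps give
$$[\langle\vec x\mid V_0,\ldots,V_m\rangle,\vec W]\;\to^+\;[V_0[\vec W/\vec x],\ldots,V_m[\vec W/\vec x]].\tag{1}$$
Let $A=\langle y\,z\mid y\rangle$, $B=\langle y\,z\mid z\rangle$, and $C=A\oplus B$. The *inert* terms are given by
$$V::=x\;\mid\;C\;\mid\;\lambda x.V\;\mid\;\lambda v.\,v\,V_1\cdots V_m\qquad(m\ge1).$$
The terms $I$, $A$, $B$ are inert, and so is $\langle\vec x\mid V_0,\ldots,V_m\rangle$ for inert $V_j$. An inert term has no β-redex, and none of its free variables occurs in function position. It stays inert if we substitute closed inert terms for free variables or replace occurrences of $C$ by $A$ or $B$.

A *program* is a term $V_0V_1\cdots V_m$ with closed inert $V_j$ and $m\ge0$. Its only redexes are the occurrences of $C$ and possibly the β-redex $V_0V_1$. By the above, every reduct of a program is a program. A *head step* contracts $V_0V_1$ if $V_0$ is an abstraction, and it contracts $V_0$ if $V_0=C$.

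*2. Encoding $\mathcal M$.* Let $S(V)=\langle y\,z\mid z,V\rangle$, $\overline0=A$, and $\overline{n+1}=S(\overline n)$. Let
$$D=\langle u\,y\,z\mid u,\ \langle\,\mid u,y,z\rangle,\ \langle\,\mid u,z,y\rangle\rangle.$$
The list $\vec f$ contains a variable $f_q$ for each state $q$. We define the closed inert term $Q_q=\langle\vec f\,\vec x\mid E_q\rangle$, where the list $E_q$ is as follows.

| Instruction of $q$ | $E_q$ |
|---|---|
| $\mathit{inc}_i(q_1)$ | $f_{q_1},\vec f,x_1,\ldots,S(x_i),\ldots,x_k$ |
| $\mathit{dec}_i(q_1,q_2)$ | $x_i,\ \langle\,\mid f_{q_1},\vec f,\vec x\rangle,\ \langle x_i\mid f_{q_2},\vec f,\vec x\rangle$ |
| $\mathit{probe}(q_1,q_2)$ | $D,\ C,\ \langle\,\mid f_{q_1},\vec f,\vec x\rangle,\ \langle\,\mid f_{q_2},\vec f,\vec x\rangle$ |
| $\mathit{halt}$ | $I$ |

The configuration $(q,n_1,\ldots,n_k)$ is encoded by the program $[Q_q,\vec Q,\overline{n_1},\ldots,\overline{n_k}]$.

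By (1), head steps lead from a halting configuration to $I$. For $\mathit{inc}$ and $\mathit{dec}$, they lead to the encoding of the next configuration. For a probe, they lead to a program $[D,C,Y,Z]$ and then to
$$[C,\ \langle\,\mid C,Y,Z\rangle,\ \langle\,\mid C,Z,Y\rangle].$$
From there, exactly two coins are tossed. We reach $[Y]$, and then the configuration with state $q_1$, if their outcomes agree. Otherwise we reach $[Z]$, and then the configuration with state $q_2$. So every head derivation from an encoded configuration follows a computation of $\mathcal M$, whose answers are determined by the outcomes of the coins.

*3. Part (a).* Let $M$ encode the configuration of Lemma 8(b), where $2^{-n-1}\le\varepsilon$. Head steps realize the free mode with $\delta=\frac12$. For the linked mode, first contract the displayed occurrence of $C$ in $[D,C,Y,Z]$. Then head steps reach $[Y]$ for both outcomes. Now apply Lemma 8(b).

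*4. Part (b).* Write $L\sqsubseteq L'$ if $L'$ results from $L$ by replacing some occurrences of $C$ by $A$ or $B$. Given any infinite derivation from $M$, we compute a head derivation from $M$. We maintain $L\sqsubseteq L'$, where $L$ is the current term of the head derivation and $L'$ is that of the given derivation.

- If $L'$ contracts an occurrence of $C$, we leave $L$ unchanged.
- If $L'$ makes a β-step, this is a head step. If the head of $L$ is $C$, we first contract it to the head of $L'$, which is $A$ or $B$. Then we make the head β-step in $L$. The invariant is kept, because $\sqsubseteq$ is preserved by substitution.

Each step of the first kind reduces the number of occurrences of $C$. So there are infinitely many β-steps, and the head derivation is infinite. Hence, we can compute an infinite computation of $\mathcal M$ from the given derivation, and by Lemma 8(a) a DNC function. If an $X$-computable strategy diverges from $M$ with positive probability, then $X$ has PA degree by Lemma 3. ∎

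**Proof of Thm. 11.** The direction "$\Longrightarrow$" follows from Thm. 9 and 10. For the converse, let $X$ compute a DNC function $g$.

Given two $\Pi^0_1$ statements numbered 0 and 1, let $e$ be a program that searches for refutations of both and outputs the number of the first one refuted. If at least one of the statements is true, then statement number $g(e)$ is true. As $\Pi^0_1$ statements are closed under finite disjunction, $X$ can select a statement from any finite list such that the selected one is true if any of them is.

Fix a term $t$ and $m\ge1$. An *$n$-plan* specifies the moves of a strategy for the derivations from $t$ of length less than $n$. There are finitely many $n$-plans, and they can be listed effectively. Call an $n$-plan *good* if, for every $n'\ge n$, it extends to an $n'$-plan that makes at least $n'$ steps with probability at least $1/m$. This is a $\Pi^0_1$ statement.

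A good $n$-plan extends to a good $(n+1)$-plan, since one of its finitely many extensions works for infinitely many $n'$, and thus for all $n'>n$. Starting with the empty plan, let $X$ repeatedly select an extension. This defines a strategy $F_{t,m}$, uniformly in $t$ and $m$. If some strategy diverges from $t$ with probability at least $1/m$, then the empty plan is good, and so are all selected plans. In this case, $F_{t,m}$ diverges from $t$ with probability at least $1/m$.

The perpetual strategy draws $m\ge1$ with probability $2^{-m}$ and follows $F_{t,m}$, where $t$ is the start term. ∎

### A.2 Proofs for Sect. 5

All PTRSs in this section are non-overlapping. To *evaluate* a term means to rewrite it leftmost-innermost. This yields a random number of steps, its *cost*, and a normal form if the cost is finite.

**Lemma 21 (Decomposition).** *Let $t=C[s_1,\ldots,s_m]$ with parallel holes. The cost and the result of evaluating $t$ have the same joint distribution as in the following experiment. Evaluate the $s_i$ independently. If all of them yield normal forms $n_i$, then evaluate $C[n_1,\ldots,n_m]$. Add up all costs.*

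*Proof.* For $C=f(\square,\ldots,\square)$, this is the definition of leftmost-innermost rewriting. The cases $C=\square$ and $m=0$ are trivial. For $C=f(C_1,\ldots,C_k)$, apply the first case to $t$ and the induction hypothesis to each $C_j$. Reorder the independent experiments so that the $s_i$ are evaluated first. By the first case again, the remaining experiments amount to evaluating $C[n_1,\ldots,n_m]$. ∎

In particular, $\mathrm{li}(t)\le\mathrm{li}(s)$ for every subterm $s$ of $t$.

**Lemma 22 (Coupling).** *Let $C[\ell\sigma]\to\{p_j:C[r_j\sigma]\}_j$ be a step where $x\sigma$ is a normal form for every non-linear variable $x$ of the rule. Then for all $n$,*
$$\mathrm{li}_n(C[\ell\sigma])\le\sum_jp_j\cdot\mathrm{li}_{n-1}(C[r_j\sigma]).$$

*Proof.* For each variable $x$ of $\ell$, evaluate $x\sigma$ once, independently, with cost $c_x$ and result $x\theta$. For non-linear variables, $c_x=0$ and $x\theta=x\sigma$. Draw $j$ with probability $p_j$. If the variables of $r_j$ have finite costs, let $c$ be the cost of a further independent evaluation of $C[r_j\theta]$. Otherwise, let $c=\infty$.

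Suppose that all $c_x$ are finite. By (NO), the evaluation of $\ell\theta$ starts with a root step, which must use the given rule. So by Lemma 21, the cost of $C[\ell\sigma]$ is distributed as
$$\sum_{x\in\mathcal V(\ell)}c_x+1+c.$$
Given $j$, Lemma 21 also shows that the cost of $C[r_j\sigma]$ is distributed as
$$\sum_{x\in\mathcal V(r_j)}c_x+c.$$
Both descriptions use that variables with several occurrences need no evaluation. If the first quantity is at most $n$, then the second is at most $n-1$. ∎

**Lemma 23 (Interleaving).** *For every strategy and start term, the following event has probability 0: at some time, the subterm at some position $\pi$ is fAST, and afterwards there are no steps strictly above $\pi$ but infinitely many steps at or below $\pi$.*

*Proof.* There are countably many choices for the initial part of the run and for $\pi$, so we fix them. Determine the later outcomes by two independent sequences of independent uniform random numbers. The first is used for steps at or below $\pi$, and the second for all other steps.

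Fix the second sequence. As long as no step occurs strictly above $\pi$, the next move at or below $\pi$ is a function of the earlier outcomes at or below $\pi$. So these moves follow a strategy for the fAST subterm, and almost surely there are only finitely many of them. The claim follows by Fubini's theorem. ∎

Subterms and reducts of fAST terms are fAST. Thus, reducts of a Las Vegas term are Las Vegas terms with the same normal form. Write $t\rightsquigarrow t'$ if $t'$ results from $t$ by replacing some parallel Las Vegas subterms by their normal forms. Let $\Phi(t)$ result from doing this for all maximal Las Vegas subterms.

**Lemma 24 (Projection).**

*(a) If $t\rightsquigarrow t'$, then $\mathrm{li}_n(t)\le\mathrm{li}_n(t')\le\mathrm{li}_n(\Phi(t))$ for all $n$, and $\mathrm{li}(t)=\mathrm{li}(t')$.*

*(b) If $p$ is a proper subterm of a left-hand side, then $\Phi(p\sigma)=p\sigma'$, where $x\sigma'=\Phi(x\sigma)$.*

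*Proof.* (a) The first inequality and the equation follow from Lemma 21. At the position of each maximal Las Vegas subterm of $t$, the term $t'$ contains a reduct of that subterm. Outside these subterms, $t$ and $t'$ agree. So $t'\rightsquigarrow\Phi(t)$, which gives the second inequality.

(b) We use induction on $p$. The claim is clear for variables. If $p=f(p_1,\ldots,p_k)$ and $p\sigma$ is not Las Vegas, then $\Phi(p\sigma)=f(\Phi(p_1\sigma),\ldots,\Phi(p_k\sigma))$, and the induction hypothesis applies.

Now let $p\sigma$ be Las Vegas. For each variable $x$ of $p$, the term $x\sigma$ is fAST, so we can choose a normal form $x\theta$ of it. For every such choice, $p\theta$ is a reduct of $p\sigma$, and it is a normal form by (NO). As $p\sigma$ has only one normal form, there is only one choice. So each $x\sigma$ is Las Vegas, and $\Phi(p\sigma)=p\theta=p\sigma'$. ∎

**Proof of Thm. 13.** Let $W_n(s)=\mathrm{li}_n(\Phi(s))$. A step $s\to\{p_j:s_j\}_j$ is *inner* if its redex lies in a Las Vegas subterm of $s$, possibly at the root of that subterm. Otherwise it is *outer*.

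*1. Inner steps satisfy $W_n(s)\le W_n(s_j)$.* The maximal Las Vegas subterms of $s$ remain Las Vegas with the same normal forms. So $s_j\rightsquigarrow\Phi(s)$, and Lemma 24(a) applies.

*2. Safe outer steps satisfy $W_n(s)\le\sum_jp_jW_{n-1}(s_j)$.* Let $s=C[\ell\sigma]$. If $\mathrm{li}(x\sigma)=0$ for some variable $x$ of $\ell$, then $\mathrm{li}(\Phi(s))=\mathrm{li}(s)=0$, and there is nothing to show.

Otherwise, all non-linear variables are instantiated by Las Vegas terms. As the step is outer, Lemma 24(b) gives $\Phi(s)=C'[\ell\sigma']$. Here $x\sigma'=\Phi(x\sigma)$, and $C'$ results from normalizing the maximal Las Vegas subterms parallel to the hole of $C$. For non-linear $x$, the term $x\sigma'$ is a normal form. So Lemma 22 yields
$$W_n(s)\le\sum_jp_j\cdot\mathrm{li}_{n-1}(C'[r_j\sigma']).$$
Since $s_j=C[r_j\sigma]\rightsquigarrow C'[r_j\sigma']$, Lemma 24(a) gives $\mathrm{li}_{n-1}(C'[r_j\sigma'])\le W_{n-1}(s_j)$.

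*3. With probability at least $\mathrm{li}(t)$, there are only finitely many outer steps.* Let $t_m$ be the term after $m$ steps of the run, and let $K_m$ be the number of outer steps among them. Both stay constant once the run has ended. By 1 and 2, the expected value of $W_{n-K_m}(t_m)$ is non-decreasing in $m$. This random variable is at most 1, and it is 0 if $K_m>n$. Therefore,
$$\Pr[K_m\le n]\ \ge\ \mathbb E[W_{n-K_m}(t_m)]\ \ge\ W_n(t)\ \ge\ \mathrm{li}_n(t).$$
Let $m\to\infty$ and then $n\to\infty$.

*4. Almost surely, a run with finitely many outer steps is finite.* Consider an infinite run that eventually makes only inner steps. Let $U$ be the finite set of positions of the current term that are not in a Las Vegas subterm. An inner step can only shrink $U$, so $U$ eventually stays constant. From then on, the finitely many positions of maximal Las Vegas subterms stay fixed, and no step occurs strictly above them. One of these subterms receives infinitely many steps. By Lemma 23, this has probability 0. ∎

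**Proof of Lemma 14.** Subterms and reducts of coin-free terms are coin-free. On these terms, rewriting is ordinary rewriting with a non-overlapping TRS, which is locally confluent by the critical pair lemma [2]. By Newman's lemma, a terminating coin-free term has a unique normal form. So it is Las Vegas.

Now let $t$ be coin-free and non-terminating. We build an infinite derivation from $t$. In each step, choose a minimal non-terminating subterm $s$ of the current term, and rewrite $s$ to a term that is still non-terminating. All proper subterms of the contracted redex are proper subterms of $s$. They terminate and are therefore Las Vegas. So we have a strategy that only makes safe steps from $t$ and terminates with probability 0. By Thm. 13, $\mathrm{li}(t)=0$. ∎

**Proof of Cor. 15.** The implications from left to right are trivial. By Lemma 14, all steps in derivations from $t$ are safe. So $\mathrm{li}(t)=1$ implies that $t$ is fAST by Thm. 13. ∎

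**Proof of Cor. 17.** A term without random symbols only rewrites to such terms, and only by non-probabilistic rules. So it is coin-free. Call a term *clean* if none of its pure arguments contains a random symbol. Basic terms are clean, as constructors are not random.

Let $C[\ell\sigma]$ be clean. Then $x\sigma$ has no random symbols if $x$ is pure. In particular, non-linear variables are instantiated by coin-free terms. Moreover, $r_j\sigma$ is clean by the validity of $P$. If the redex lies inside a pure argument, then it has no random symbols, and neither has $r_j\sigma$. So $C[r_j\sigma]$ is clean. Thus, Cor. 15 applies to every basic term. ∎

**Proof of Thm. 19.** Rules with fresh root symbols do not apply to reducts of $u$. So in case (a), all these reducts are Las Vegas w.r.t. $\mathcal S'$, and Cor. 15 applies.

For (b), let $n\neq n'$ be normal forms of $u$. Using fresh symbols, we add to $\mathcal S$ the machine rules with $G=\mathsf d(u)$, the four $\mathsf c$-rules of the copying variant, and the rules
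$$\mathsf d(x)\to\mathsf c(\mathsf{is}(x),\mathsf{is}(x)),\qquad\mathsf{is}(n)\to\mathsf a,\qquad\mathsf{is}(p)\to\mathsf b.$$
Here, $p$ ranges over the finitely many linear patterns that agree with $n$ up to some position in prefix order, have a different constructor of $\mathcal S$ there, and have fresh variables in all remaining places. These patterns and $n$ are pairwise non-unifiable, and they cover all ground constructor terms of $\mathcal S$. So the resulting PTRS $\mathcal S'$ is non-overlapping.

Let $t=q_0(\mathsf 0,\ldots,\mathsf 0)$. Every reduct of $t$ has the form $q(\vec m)$ or $\hat q(G',\vec m)$, with numerals $\vec m$ and a reduct $G'$ of $G$. Hence, $(\mathcal S',t)$ is a client of $u$.

A run from $G$ uses at most four steps with fresh rules. After the last of them, all steps take place in at most two parallel reducts of $u$. By Lemma 23, $G$ is fAST.

Evaluating $u$ before copying it yields $\mathsf{same}$ almost surely, which is a linked mode. For a free mode, copy $u$ first. Rewrite one copy to normal form with a strategy that reaches $n$ with positive probability, and the other with a strategy that reaches $n'$ with positive probability. This yields $\mathsf{diff}$ with some fixed probability $\delta>0$, and it yields an answer almost surely. By Lemma 8(b), $t$ is not fAST.

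Conversely, since $G$ is fAST, Lemma 23 shows that almost surely an infinite run from $t$ has infinitely many root steps. These form an infinite computation of $\mathcal M$, from which we can compute a DNC function by Lemma 8(a). Outcomes with rational probabilities can be sampled from fair bits. So by Lemma 3, no computable strategy diverges from $t$ with positive probability. ∎

**Proof of Thm. 20.** Since $\mathrm{li}(t)>0$, there is a leftmost-innermost derivation $\Delta$ from $t$ to a normal form. We attach *names* to function symbols, as in labeled rewriting. The symbols of $t$ get distinct names, and each step of $\Delta$ gives fresh distinct names to the symbols of the inserted right-hand side. Copies keep their names.

As $\Delta$ is innermost, it only copies normal forms, and a symbol inside a normal form never becomes the root of a redex. Hence, each name is the root of a contracted redex at most once in $\Delta$.

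We define an ordinary TRS $\mathcal R$ over the named symbols. For each rule $\ell\to\{p_j:r_j\}_j$ of $\mathcal S$ and each naming $\ell'$ of $\ell$, it has exactly one rule with left-hand side $\ell'$. If $\Delta$ contracts an instance of $\ell'$, then the right-hand side is the named $r_j$ inserted by this unique step. Otherwise, it is $r_1$ with arbitrary names.

The TRS $\mathcal R$ is non-overlapping. By left-linearity, a named term is an $\mathcal R$-redex iff it is an $\mathcal S$-redex after erasing the names. So $\Delta$ is the leftmost-innermost $\mathcal R$-derivation from the named term $t$, and it ends in an $\mathcal R$-normal form. By Lemma 14, this named term is Las Vegas w.r.t. $\mathcal R$. Thus, all its $\mathcal R$-derivations are finite.

Given any strategy for $\mathcal S$, consider the run from $t$ in which every outcome is the one prescribed by $\mathcal R$. This run is finite, and therefore it has positive probability. ∎
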